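\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\tB}{\widetilde B}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Ramification of nilpotent extensions]
{Ramification of nilpotent extensions of period $p^M$ of an arbitrary $p$-adic field}
\author{Claude}
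\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$, $p>2$. For $s<p$, let $K[s,M]$ be its maximal extension with Galois group of period $p^M$ and nilpotent class $\le s$. Abrashkin found the largest upper ramification number of $K[s,M]/K$ when $K$ contains the $p^M$-th roots of unity, and asked whether this assumption can be removed. We compute this number for every $K$. The answer is different in general: it depends on the ramification index of $K$ modulo $p-1$, and for $K=\Q_p$ and $s\ge2$ it is $M+(s-2)/p$. More generally, for all $K$, $M$ and $s\ge1$ we find the sharp ramification bound for unipotent Galois modules over $\Z/p^M$ with $s+1$ steps.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $p$ is an odd prime and $M$ is a positive integer.

Let $K$ be a finite extension of $\Q_p$ with residue field $k$ and ramification index $e$. Let $\Gamma^{(v)}$ be the ramification subgroups of $\Gamma=\Gal(\bar K/K)$ in upper numbering. For a finite Galois extension $K'/K$, write $v(K'/K)$ for its largest upper ramification number (zero if $K'/K$ is unramified).

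Class field theory locates the groups $\Gamma^{(v)}$ only in the abelian quotient of $\Gamma$. The next fields to consider are the maximal extensions $K[s,M]$ with Galois group of period $p^M$ and nilpotent class $\le s$. Let $\zeta_i$ denote a primitive $p^i$-th root of unity. Abrashkin \cite{Ab3} proved that if $\zeta_M\in K$ and $s<p$, then
\begin{equation}\label{Ab}
v(K[s,M]/K)=e\Big(M+\frac s{p-1}\Big)-\frac{1-\delta_{1s}}p ,
\end{equation}
and he asked whether the condition $\zeta_M\in K$ can be dropped. His proof rests on his description of the ramification filtration in characteristic $p$ \cite{Ab1}. The case $M=1$ is in \cite{Ab2}, and the second central step had been studied by Zink \cite{Zi}. The later paper \cite{Ab4} also assumes roots of unity in mixed characteristic. For related results see \cite{Im} (unitriangular groups in characteristic $p$) and \cite{CL} (upper bounds for torsion semistable representations).

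In this paper we answer the question for every $K$. Put $e^*=pe/(p-1)$ and let $a$ be the largest integer less than $e^*$. Let $\langle x\rangle\in\{0,\dots,p-1\}$ be the residue of $x$ modulo $p$, and put
$$r=\langle a\rangle=pe-(p-1)a .$$
Thus $1\le r\le\min(e,p-1)$ and $r\equiv e\bmod (p-1)$. The answer is as follows, cf. Corollary \ref{final}.
\medskip

$\bullet$ {\it Let $1\le s<p$. If $\zeta_1\in K$ and $K(\zeta_M)/K$ is totally ramified (possibly trivial), then
\begin{equation}\label{A1}
v(K[s,M]/K)=e\Big(M+\frac s{p-1}\Big)-\frac{1-\delta_{1s}+\varepsilon}p .
\end{equation}
Here $\varepsilon=1$ if $s>1$, $k=\F_p$ and $1$ is an upper ramification number of $K(\zeta_M)/K$, and $\varepsilon=0$ otherwise. For all other $K$,
\begin{equation}\label{A2}
v(K[s,M]/K)=eM+\frac1p\Big(sa-\min_{1\le j\le s}\langle ja\rangle-\varepsilon'\Big).
\end{equation}
Here $\varepsilon'=1$ if $s>1$, $k=\F_p$ and $sr<p$, and $\varepsilon'=0$ otherwise.}
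\medskip

For example, let $K/\Q_p$ be unramified and $2\le s<p$. Then the value is $M+(s-2)/p$ if $K=\Q_p$, and $M+(s-1)/p$ if $K\ne\Q_p$.

We also go beyond the range $s<p$. Let $K\langle s,M\rangle$ be the field cut out by all finite $(\Z/p^M)[\Gamma]$-modules that have a filtration with $s+1$ factors on which $\Gamma$ acts trivially. For $s<p$ this field is $K[s,M]$. For $M=1$ these fields correspond to the Zassenhaus filtration. Put $v(s,M)=v(K\langle s,M\rangle/K)$. Define $N=p^n$ by $N\le s<pN$, and for $0\le N'\le s$ set
$$\mu(s,N')=\min\Big\{\sum_{i=1}^{N'}\langle j_ia\rangle\ \Big|\ j_i\ge1,\ \sum_{i=1}^{N'} j_i\le s\Big\}.$$
Finally, put
\begin{align*}
v^+(s,M)&=(M+n)e+\frac{se^*-1+\delta_{sN}}{pN},\\
v^-(s,M)&=(M+n)e+\frac{sa-\mu(s,N)}{pN}.
\end{align*}
Our main result, Theorem \ref{main}, determines $v(s,M)$ for all $K$, $s$ and $M$. Its two generic cases are these.
\medskip

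$\bullet$ {\it Let $k\ne\F_p$ and $s\ge1$. If $\zeta_1\notin K$, then $v(s,M)=v^-(s,M)$. If $\zeta_1\in K$ and $K(\zeta_M)/K$ is totally ramified, then $v(s,M)=v^+(s,M)$.}
\medskip

Much of our framework is due to Abrashkin \cite{Ab2,Ab3,Ab4}. From him we take the passage to a field of norms with an automorphism $h$, the equation describing lifts of $h$ together with its weights and its linearisation, and the idea that ramification can be read from a connection. The principle that $p$-th powers shift ramification by $e$ goes back to Sen \cite{Sen}.

There are three further ingredients. In Section \ref{S1} we replace the Kummer tower by a twisted $\Z_p$-tower, on which $h$ exists exactly, whatever roots of unity $K$ contains. In Section \ref{S2} we express the largest ramification number, for any $s$ and $M$, through one element $\Omega$ defined modulo $p$. In Section \ref{S3} we use the fact that $\Omega$ is built from $p$-th powers, which is the source of the residues $\langle ja\rangle$. Section \ref{S4} provides the remaining extremal examples and proves the main theorem.

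\begin{remark}
We do not treat $p=2$. For $s\ge p$ our results concern $K\langle s,M\rangle$, whose Galois group no longer has period $p^M$; we do not compute $v(K[s,M]/K)$ in that range.
\end{remark}

{\bf Notation.} $G$ is the maximal pro-$p$ quotient of $\Gamma$, and $m\ge0$ is maximal such that $\zeta_m\in K$. If $m\ge1$, we put $\ell=\lfloor (M-1)/m\rfloor$. We set $v^+(s,M)=0$ for $s\le0$. We call $s$ \emph{special} if $s>N$ and either $r=1$ or $(s-N+1)r<p$. Frobenius is denoted by $\sigma$, and $|u|$ is the $p$-adic absolute value.

\section{Preliminaries}\label{S1}

\subsection{Unipotent representations}
Let $\Lambda$ be a finite $\Z/p^M$-algebra with an ideal $I$ such that $\Lambda=\Z+I$ and $I^{s+1}=0$. A continuous homomorphism $\rho$ from $\Gamma$, or from its inertia subgroup, to $1+I$ will be called a \emph{representation of length $s$ over $\Z/p^M$}. Let $v(\rho)$ be its largest upper ramification number. Then $v(s,M)$ is the maximum of $v(\rho)$ over all such representations of $\Gamma$. It is attained by the \emph{universal} one, where $\Lambda$ is the quotient of $(\Z/p^M)[[G]]$ by the $(s+1)$-th power of the augmentation ideal.

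\begin{Lem}\label{same}
If $s<p$, then $K\langle s,M\rangle=K[s,M]$.
\end{Lem}

\begin{proof}
The group $1+I$ has class $\le s$. It has period $p^M$, because $p^M$ divides $\binom{p^M}j$ for $0<j<p$.

Conversely, by \cite{Laz} the group $\Gal(K[s,M]/K)$ is a Lie $\Z/p^M$-algebra $L$ of class $\le s$ with the Campbell--Hausdorff law $\circ$. Extend the identity of $L$ to a linear map from the group ring to $L$. A product $(g_0-1)\cdots(g_s-1)$ goes to the part of $g_0\circ\dots\circ g_s$ that involves all $s+1$ letters, which is $0$. So the map kills the $(s+1)$-th power of the augmentation ideal. As it sends $g-1$ to $g$, the group embeds in the quotient by this power.
\end{proof}

\subsection{Abelian and free quotients}\label{cft}
The \emph{break} of a character is the largest upper ramification number of its field. We recall some standard facts, cf. \cite{FV}.

Let $V_K=K^*/K^{*p}=G^{ab}/p$. Put $V_K^{(0)}=V_K$, and for $l\ge1$ let $V_K^{(l)}$ be the image of $\Gamma^{(l)}$. For $l\ge1$, the dimension of $V_K^{(l)}/V_K^{(l+1)}$ is $[k:\F_p]$ if $l\le a$ and $p\nmid l$, it is $1$ if $l=e^*$ and $m\ge1$, and it is $0$ otherwise. If $m\ge1$, then $V_K^{(l)}$ and $V_K^{(e^*+1-l)}$ are orthogonal complements for the Hilbert symbol. So an element of exact level $l$ gives a Kummer character of break $e^*-l$.

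The following two facts hold for any perfect residue field \cite{Ma}. A character of order $p$ has break $\le e^*$. A totally ramified $\Z_p$-extension with first upper ramification number $b>e/(p-1)$ has the upper ramification numbers $b+ie$, $i\ge0$.

The next lemma is of a known type, cf. \cite{Wg}.

\begin{Lem}\label{free}
Let $E\subset H^1(G,\F_p)$ be a subspace. If $m\ge1$, assume that $E$ is isotropic for the cup product and kills $\zeta_m$. Then $G$ has a free pro-$p$ quotient $\Pi$ with $H^1(\Pi,\F_p)=E$.
\end{Lem}

\begin{proof}
It is enough to have $H^1(\Pi,\F_p)\supset E$, since we can then kill part of a suitable basis of $\Pi$. If $m=0$, then $G$ is free by Shafarevich's theorem.

If $m\ge1$, then $G$ has generators $x_1,\dots,x_{2g+2}$ and one relation $x_1^{p^m}[x_1,x_2][x_3,x_4]\cdots[x_{2g+1},x_{2g+2}]$, cf. \cite{Lab}. The element $x_1$ generates the torsion of $G^{ab}$, so $E$ kills it. Setting $x_1=1$ gives the free product of $\langle x_2\rangle$ and the pro-$p$ completion $S$ of a surface group. The projection of $E$ to $H^1(S,\F_p)$ is isotropic. Automorphisms of the surface group induce all of $\mathrm{Sp}_{2g}(\F_p)$ \cite[Ch.~6]{FM}. By Witt's theorem we may therefore assume that $E$ kills $x_3,x_5,\dots$. The quotient by all $x_{2i+1}$ is free.
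\end{proof}

\subsection{A twisted $\Z_p$-tower}\label{tower}
Let $F$ be the completion of the maximal unramified extension of $K$, so that $\Gamma_F$ is the inertia subgroup of $\Gamma$. Put $F'=F(\zeta_1)$, $\Delta=\Gal(F'/F)$ and $d=|\Delta|$. Let $\omega:\Delta\to\Z_p^*$ be the Teichm\"uller lift of the cyclotomic character modulo $p$, and let $\pi$ be a uniformiser of $K$.

The group $\Gamma_F$ has cohomological dimension $1$. Hence its projection to $\Gal(F'(\pi^{1/p})/F)=\Z/p\rtimes\Delta$ lifts to a surjection onto $\Z_p\rtimes_\omega\Delta$. Let $\widetilde F'$ be the resulting field and $\widetilde F$ the fixed field of $\Delta$. Let $h$ be a generator of $\Gal(\widetilde F'/F')$. By Subsection \ref{cft}, $\widetilde F'/F'$ has the upper ramification numbers $d(e^*+ie)$. So $\widetilde F/F$ is arithmetically profinite, with Herbrand function
$$\varphi(x)=\min_{i\ge0}\,(ie+x/p^i).$$
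The $i$-th term gives the minimum on $[p^{i-1}e^*,p^ie^*]$.

Let $\cK=\bar k((t))$ and $\cK'=\bar k((t^{1/d}))$ be the fields of norms of $\widetilde F$ and $\widetilde F'$. Normalise the valuation by $\ord t=1$, and note that $e^*\in\frac pd\Z$. We use the following facts from \cite[\S3]{Wi}.

The group $\Gamma_F$ acts isometrically on $\cK_{sep}$ and preserves $\cK'$. This identifies $\Gamma_{\widetilde F}$ with $\cG=\Gal(\cK_{sep}/\cK)$, and $\cG^{(x)}=\cG\cap\Gamma^{(\varphi(x))}$ for $x>0$. If $\cE=\bar k((t_\cE))$ is a finite $\Gamma_F$-stable extension of $\cK'$, then the image of $\Gamma^{(\varphi(x))}$ in $\mathrm{Aut}\,\cE$ consists of those $g$ in the image of $\Gamma_F$ for which
\begin{equation}\label{wint}
\ord\big(g(t_\cE)/t_\cE-1\big)\ge\lambda_\cE(x):=\psi_{\cE/\cK}(x)/[\cE:\cK].
\end{equation}
Here $\psi_{\cE/\cK}$ is the inverse Herbrand function. In particular, we have $\ord(h^u(t)/t-1)=e^*/|u|$ for $u\in\Z_p$.

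Choose lifts $\tau_i\in\Gamma^{(e^*+ie)}$ of $h^{p^i}$. Then $\Gamma^{(\varphi(x))}$ is generated by $\cG^{(x)}$ and the $\tau_i$ with $p^ie^*\ge x$. So if $\gamma$ is the largest upper ramification number of $\rho|_\cG$, then
\begin{equation}\label{vrho}
v(\rho)=\max\big(\{\varphi(\gamma)\}\cup\{e^*+ie\mid\rho(\tau_i)\ne1\}\big).
\end{equation}

\subsection{Witt vectors and lifts modulo $p^M$}\label{witt}
For $x=(x_0,\dots,x_{M-1})\in W_M(\cK_{sep})$ and $1\le i\le M$, put, as in \cite{Br},
$$\ord_ix=\min_{l<i}\,p^{i-1-l}\ord x_l ,\qquad \ord_0x=\infty .$$
These functions are ultrametric, and $\ord_i(xy)\ge\ord_ix+\ord_iy$. Also
$$\ord_i\sigma x=p\ord_ix,\qquad \ord_i(px)=p\ord_{i-1}x .$$
For $i\ge2$, the kernel of $W_i\to W_{i-1}$ has square zero. Splitting off the last components of $x$ and $y$ in $W_i$ therefore gives
\begin{equation}\label{prod}
\ord_i(xy)\ge\min\big(\ord_ix+p\ord_{i-1}y,\ p\ord_{i-1}x+\ord_iy\big).
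\end{equation}

Write $t$ also for its Teichm\"uller representative. For $\cE/\cK$ finite separable, let $O(\cE)=W_M(\sigma^{M-1}\cE)[t]$, cf. \cite[\S1.1]{Ab3}. This is the \'etale algebra over $O(\cK)=W_M(\bar k)((t))$ that lifts $\cE$. Consider the ring homomorphism $\iota=\sigma^{M-1}:W_M(\cE)\to O(\cE)$. For any lifts $\tilde x_l$ of the $x_l$ we have
\begin{equation}\label{ghost}
\iota(x)=\sum_l p^l\tilde x_l^{\,p^{M-1-l}} .
\end{equation}

Let $R_0$ be the completion of $\cK_{sep}$ and $R$ its valuation ring. For $x\in\Lambda\otimes W_M(R_0)$, let $\ord x$ be the largest $c$ such that $x\in\Lambda\otimes[t^c]W_M(R)$. Then $\ord\sigma x=p\ord x$ and $\ord\iota(x)=\ord_Mx$. On $O(\cK')$ the function $\ord$ is the $t$-adic order.

Lift $h^u$ to an automorphism $\eta_u$ of $O(\cK')$ by taking Teichm\"uller representatives of the coefficients of $h^u(t^{1/d})$. Then $\eta_u-1$ raises $\ord$ by at least $e^*/|u|$, and $\eta_u\iota=\iota h^u$ by \eqref{ghost}. Applying this with $M=i$, we get
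\begin{equation}\label{shift}
\ord_i(h^ux-x)\ge\ord_ix+e^*/|u|\qquad(x\in W_M(\cK')).
\end{equation}

\subsection{A ramification criterion}
Let $\partial=t\,d/dt$. The substitution $t\mapsto t(1+T)$ extends uniquely to Taylor homomorphisms $\cT=\sum_j T^j\binom\partial j$ on $\cE$ and on $O(\cE)$. For a series $S=\sum S_jT^j$ and rational $x>0$, put $\ord^xS=\inf_j(\ord S_j+jx)$. We say that $S$ \emph{converges at $x$} if $\ord S_j+jx\to\infty$.

The next lemma is a form of the usual description of ramification by discs, cf. \cite{De,AS}.

\begin{Lem}\label{disc}
Let $\cE/\cK'$ be finite and $\Gamma_F$-stable, and let $\gamma=v(\cE/\cK)$.

{\rm a)} The series $\cT\xi$ converge at $x$ for all $\xi\in\cE$ if and only if $x>\gamma$.

{\rm b)} $\ord\partial\xi\ge\ord\xi-\gamma$ for all $\xi\in\cE$.

{\rm c)} If $x>\gamma$ and $g\in\Gamma^{(\varphi(x))}$, then $g(\xi)=(\cT\xi)(g(t)/t-1)$.
\end{Lem}

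\begin{proof}
Regard the elements of $\cE$ as series in $u=t_\cE$, and put $Q(y)=t(u(1+y))/t(u)-1$. By Weierstrass preparation, $Q$ is a unit times $\prod_g(y-y_g)$, where $y_g=g(u)/u-1$ and $g\in\Gal(\cE/\cK)$. By the definition of the Herbrand function, $Q$ maps the disc $\ord y\ge\lambda_\cE(x)$ onto the disc $\ord T\ge x$, with degree $|\Gal(\cE/\cK)^{(x)}|$. Moreover, $\cT\xi=\xi(u(1+Q^{-1}(T)))$.

If $x>\gamma$, the degree is $1$. So $\cT\xi$ converges at $x$ and $\ord^x\cT\xi\ge\ord\xi$. This gives b), and together with \eqref{wint} it gives c). If $\gamma>0$ and $Q^{-1}$ converged at $\gamma$, then by continuity it would be a section of a map of discs of degree $>1$. Reducing to polynomials over $\bar k$ shows that this is impossible.
\end{proof}

Let $\rho$ be a representation of $\Gamma_F$ in $\Lambda$, and let $\gamma$ be as in \eqref{vrho}. In $\Lambda\otimes O(\cK_{sep})$ consider elements $f\in1+I\cdot\iota W_M(\cK_{sep})$ and $A\in1+I\cdot\iota W_M(\cK)$ such that $\sigma f=Af$ and $g(f)=f\rho(g)$ for $g\in\cG$. Put
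$$\cF_j=(\sigma f)^{-1}\cdot\tbinom\partial jA\cdot f .$$

\begin{Prop}\label{crit}
Suppose that $\beta>0$ is rational and $\ord\cF_j\ge-\beta$ for all $j$. Then
$$\max(\gamma,\beta/p)=\max(-\ord\cF_1,\beta/p).$$
If $x$ exceeds this number and $g\in\Gamma^{(\varphi(x))}$, then $\ord(f^{-1}g(f)-1)>0$.
\end{Prop}

\begin{proof}
Let $\cE$ be the extension of $\cK'$ cut out by $\rho$. Each linear form $\Lambda\to\Z/p^M$ sends $f$ to some $\iota(\xi_0,\dots,\xi_{M-1})$, and all these $\xi_l$ generate $\cE$ over $\cK'$. By \eqref{ghost} and induction on $l$, the series $\cT\iota(\xi_0,\dots,\xi_{M-1})$ converges at $x$ if and only if all $\cT\xi_l$ do. So by Lemma \ref{disc}, $\Phi=f^{-1}\cT f$ converges at $x$ if and only if $x>\gamma$. In that case $f^{-1}g(f)=\Phi([g(t)/t-1])$ for $g\in\Gamma^{(\varphi(x))}$.

Set $\sigma T=T^p$. By \eqref{ghost}, $\cT$ commutes with $\sigma$ on the image of $\iota$. Hence
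$$\sigma\Phi=\Psi\Phi,\qquad\text{where }\ \Psi=\sum\cF_jT^j .$$
Let $x_0$ be the maximum of $\beta/p$ and the numbers $-\ord\cF_j/j$ for $0<j<p$. If $x>x_0$, then $\Psi$ converges at $x$ and $\ord^x(\Psi-1)>0$. The same then holds for $\Phi=\Psi^{-1}(\sigma\Psi)^{-1}\cdots$. So $\gamma\le x_0$, and the last assertion holds for $x>x_0$. It remains to show that $\gamma=x_0=-\ord\cF_1$ when $x_0>\beta/p$.

Suppose that $\gamma<x_0$, so that $\Phi$ converges at $x_0$. Pass to $\Lambda/I^{i+1}$, where $i$ is minimal such that $\ord^{x_0}(\Psi-1)=0$ in this quotient. Modulo $I^i$ we have $\ord^{x_0}(\Phi-1)>0$. Therefore $\sigma\Phi-\Phi\equiv\Psi-1$ modulo series with $\ord^{x_0}>0$. Take $0<j<p$ with $\ord\cF_j+jx_0=0$. Comparing the coefficients of $T^j,T^{pj},\dots$ gives $\ord\Phi_{p^lj}+p^ljx_0=0$ for all $l$. This contradicts convergence. So $\gamma=x_0$.

By \eqref{ghost}, $\partial\sigma f=0$, and $\cF_j\in(p^{M-1}\Lambda)\otimes\cE$ for $0<j<p$. Thus $\partial f=-f\cF_1$, and
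$$(j+1)\cF_{j+1}=(\partial-j)\cF_j+\cF_j\cF_1 .$$
If $\ord\cF_1>-x_0$, then Lemma \ref{disc}b) gives inductively $\ord\cF_j>-jx_0$ for $0<j<p$. This contradicts the definition of $x_0$.
\end{proof}

\section{The cocycle $C$ and the element $\Omega$}\label{S2}

\subsection{The elements $f$, $A$ and $C(u)$}\label{setup}
Let $\cA=\bigoplus_{j=0}^s\cA_j$ be a finitely generated free associative $\Z/p^M$-algebra, taken modulo words of length $>s$. Put $\cA_+=\bigoplus_{j>0}\cA_j$, $\bar\cA=\cA/p$ and $V=\bar\cA_1$. For an element of $\cA$ with extended scalars, the subscript $j$ denotes its part of degree $j$.

Let $\hat\rho:\Gamma_F\to1+\cA_+$ be a representation, and let $\rho$ be its image in a quotient ring $\Lambda$ of $\cA$. Since $\Gamma_F$ has cohomological dimension $1$, every representation of length $s$ over $\Z/p^M$ arises on $\Gamma_F$ in this way, and we can take $V=I/(I^2+pI)$. Let $\rho_1:\Gamma_F\to V$ be the linear part of $\hat\rho$ modulo $p$. Put
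$$V^{(x)}=\rho_1(\Gamma^{(x)}),\qquad X_*=\rho_1(\tau_0).$$

Fix $b\in\{a,e^*\}$, where \emph{$b=a$ is allowed only if $V^{(e^*)}=0$}. In both cases $e\le b\le e^*<2e$. Define the \emph{defect} of $\rho$, relative to $s$, $M$ and $b$, by
$$v(\rho)=(M+n)e+\frac{sb-\df\rho}{pN}.$$

Choose $f\in1+\cA_+\otimes W_M(\cK_{sep})$ such that $g(f)=f\hat\rho(g)$ for $g\in\cG$. Then $A=\sigma(f)f^{-1}$ is defined over $W_M(\cK)$. We adjust $f$ degree by degree, as in Artin--Schreier--Witt theory, so that all Witt components of all coordinates of $A-1$ lie in $\sum_{l>0,\,p\nmid l}\bar k\,t^{-l}$.

For $g\in\Gamma_F$, put $C_g=g(f)\hat\rho(g)^{-1}f^{-1}$. Then $C_{gg'}=g(C_{g'})C_g$, and $C_g=1$ for $g\in\cG$. So $C_g$ depends only on the action of $g$ on $\cK'$ and is defined over $W_M(\cK')$. Write $C(u)$ for $C_{h^u}$. Then
\begin{equation}\label{coc}
\sigma(C(u))A=h^u(A)C(u),\qquad g(C(u))=C(\omega(g)u)\quad(g\in\Delta).
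\end{equation}
The operators
$$H^u(x)=h^u(x)C(u),\qquad H_\sigma^u(x)=h^u(x)\,\sigma C(u)$$
give two actions of $\Z_p$ on $\cA\otimes W_M(\cK')$.

Consider degree one modulo $p$. The pole order of $A_1$ is prime to $p$ and equals the largest ramification number of $\rho_1|_\cG$, which is at most $e^*$. So it is at most $a$, and $V^{(e^*)}=\F_pX_*$. For $1\le l\le a$, Artin--Schreier theory shows that $V^{(l)}$ is the smallest subspace which contains $X_*$ and whose $\bar k$-span contains the coefficients of $t^{-l},\dots,t^{-a}$ in $A_1$. Proposition \ref{crit} with $\beta=a$ gives $\ord(\tau_0f_1-f_1)>0$. Since $(\sigma-1)C(1)_1=(h-1)A_1$, it follows that
\begin{equation}\label{deg1}
\ord_1\big(C(1)_1+X_*\big)\ge e^*-a>0 .
\end{equation}

\subsection{Weights}
For $x\in\cA\otimes W_M(\cK_{sep})$ and $1\le i\le M$, put
$$w_i(x)=\min_j\,(\ord_ix_j+jp^{i-1}b),$$
where $\ord_ix_j$ is the minimum over the coordinates. Then $w_i(px)=pw_{i-1}(x)$, with $w_0=\infty$. Inequalities \eqref{prod} and \eqref{shift} hold for the $w_i$.

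\begin{Prop}\label{weights}
For $1\le i\le M$, the elements $A$, $f$ and $\sigma f$ have $w_i\ge0$. The elements $C(u)-1$ and $\sigma C(u)-1$ have $w_i\ge e^*/|u|$. Consequently, $H^u-1$ and $H^u_\sigma-1$ raise $w_i$ by at least $e^*/|u|$.
\end{Prop}

\begin{proof}
We first treat $A$ and $c=C(1)-1$, by induction on $i$ and, for fixed $i$, on the degree $j$. The case $i=j=1$ follows from Subsection \ref{setup}. In all other cases $\alpha:=jp^{i-1}b\ge e^*$. By \eqref{coc},
$$\sigma c_j-c_j=(h-1)A_j+\sum_{0<l<j}\big(h(A_l)c_{j-l}-\sigma(c_{j-l})A_l\big).$$
By induction the sum has $\ord_i\ge e^*-\alpha$, and $p\ord_{i-1}A_j\ge-\alpha$.

Suppose that a coordinate of $A_j$ has $\ord_i=-l<-\alpha$. Then $l$ is the pole order of its Witt component of index $i-1$, so $p\nmid l$. The corresponding coordinate of $\sigma c_j-c_j$ then has $\ord_i=e^*-l<0$. This number must be $p$ times the value of $\ord_i$ on that coordinate of $c_j$. So it lies in $\frac pd\Z$, which forces $p\mid l$, a contradiction.

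Thus $\ord_iA_j\ge-\alpha$ and $\ord_i(\sigma c_j-c_j)\ge e^*-\alpha$. As $e^*-\alpha\le0$, the latter bound holds for both $\sigma c_j$ and $c_j$. In the same way, the relation $\sigma f_j-f_j=\sum_{l\ge1}A_lf_{j-l}$ gives the assertion on $f$.

Now assume the assertion for $u=p^l$ and all $i$, and put $D=H^{p^l}-1$. By \eqref{shift}, $D$ raises each $w_i$ by at least $p^le^*$. The binomial series gives the assertion for $u\in p^l\Z_p^*$. Further, $H^{p^{l+1}}-1\in D^p+pD\,\Z[D]$ and $w_i(px)=pw_{i-1}(x)$. This gives the assertion for $u=p^{l+1}$. The same argument applies to $H_\sigma$.
\end{proof}

\subsection{Linearisation}
Consider the series
$$P(D)=\frac1{p-1}\sum_{u^{p-1}=1}u^{-1}(1+D)^u\in\Z_p[[D]].$$
It is congruent to $\log(1+D)$ modulo $D^p$. For $i\ge0$, put
$$c^{(i)}=P(H^{p^i}-1)(1)=\frac1{p-1}\sum_{u^{p-1}=1}u^{-1}C(up^i).$$
Then $\sigma c^{(i)}=P(H_\sigma^{p^i}-1)(1)$. Both $c^{(i)}$ and $\sigma c^{(i)}$ have $w_M\ge p^ie^*$.

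In the next lemma all elements are mapped by $\iota$ to $\cA\otimes O(\cK')$, where $w_M(x)=\min_j(\ord x_j+jp^{M-1}b)$.

\begin{Lem}\label{lin}
Let $z_i=P(\eta_{p^i}-1)(t)/t$. This element is $t^{p^ie^*}$ times a unit of $W_M(\bar k)[[t^{1/d}]]$, and
$$w_M\big(\sigma(c^{(i)})A-Ac^{(i)}-z_i\,\partial A\big)\ge p^{i+1}e^* .$$
\end{Lem}

\begin{proof}
The first assertion holds because $P(D)\equiv D$ modulo $D^2$. By \eqref{coc} we have $\sigma(c^{(i)})A=P(H^{p^i}-1)(A)$. Now $H^u(xy)=h^u(x)H^u(y)$, and
$$P\big((1+D')(1+D'')-1\big)\equiv P(D')+P(D'')\mod (D',D'')^p .$$
Apply this to the product $A\cdot1$, with $D'=h^{p^i}-1$ acting on the first factor and $D''=H^{p^i}-1$ on the second. Modulo elements with $w_M\ge p^{i+1}e^*$ we obtain
$$\sigma(c^{(i)})A\equiv P(\eta_{p^i}-1)(A)+Ac^{(i)} .$$
The same congruence for $P$ shows that $l\mapsto t^{-l}P(\eta_{p^i}-1)(t^l)$ is additive modulo $t^{p^{i+1}e^*}$. Hence $P(\eta_{p^i}-1)(A)\equiv z_i\partial A$.
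\end{proof}

\subsection{The element $\Omega$}
Let $z\in\cK'$ be the reduction of $z_0$, and let $\nabla=P(H_\sigma-1)$ act on $\bar\cA\otimes\cK'$. With $f$ reduced modulo $p$, define
$$\Omega=z^{-N}(\sigma f)^{-1}\,\nabla^N(1)\,\sigma f\in\bar\cA\otimes\cK_{sep}.$$
Let $\Omega_\rho$ be its image under the map $\bar\cA\to p^{M-1}\Lambda$, $x\mapsto p^{M-1}x$. Put
$$\dd=(p-1)Ne .$$

\begin{Thm}\label{formula}
$\min(\df\rho,\dd)=\min(sb+\ord\Omega_\rho,\dd)$.
\end{Thm}

\begin{proof}
{\it Step 1.} We show by induction on $l$, $1\le l\le M$, that
\begin{equation}\label{step1}
w_l\big(\sigma c^{(n+l-1)}-p^{l-1}\sigma c^{(n)}\big)\ge p^{l-1}(Ne^*+\dd).
\end{equation}
This is trivial for $l=1$. Let $l\ge2$, $\theta=p^{n+l-2}e^*$ and $D=H_\sigma^{p^{n+l-2}}-1$. The right-hand side equals $(p^2-p+1)\theta$. We have
$$P((1+D)^p-1)-pP(D)\in D^p\,\Z_p[[D]].$$
So it suffices to prove that $w_l(D^j1)\ge(p^2-p+1)\theta$ for $j\ge p$.

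Put $\tilde w=\min(w_l+(p-1)\theta,\ pw_{l-1})$. Then $\tilde w(1)=0$, and \eqref{prod} gives $\tilde w(xy)\ge\tilde w(x)+\tilde w(y)$. By Proposition \ref{weights}, $\tilde w(\sigma C(p^{n+l-2})-1)\ge p\theta$. By \eqref{shift}, $h^{p^{n+l-2}}-1$ raises $\tilde w$ by at least $p\theta$ on $\cA\otimes\sigma W_M(\cK')$. This ring is stable under $D$, so $\tilde w(D^j1)\ge jp\theta$. This proves \eqref{step1}.

{\it Step 2.} Put $q=p^{M-1}$, $i=n+M-1$ and $\beta=qsb$. Then $\beta<p^{i+1}e^*$. From now on, map all elements by $\iota$ to $\Lambda\otimes O(\cK_{sep})$. An element with $w_M\ge c$ then has $\ord\ge c-\beta$. In particular, Proposition \ref{crit} applies with this $\beta$. Put
$$\phi=f^{-1}c^{(i)}f,\qquad y=-\ord\phi,\qquad y_0=q(sb-Ne^*-\dd)/p,$$
and let $y_1=\max(y,y_0)$.

Modulo $p$ we have $\sigma c^{(n)}=P((H_\sigma-1)^N)(1)=\nabla^N(1)$. So \eqref{step1} gives
$$py_1=q\big(sb-Ne^*-\min(sb+\ord\Omega_\rho,\dd)\big).$$
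The theorem is therefore equivalent to the equality
\begin{equation}\label{goal}
v(\rho)=e^*+ie+y_1/p^i .
\end{equation}

Let $x_1=p^ie^*+\max(y_1,py_1)$. As $py_1\le\beta-p^ie^*$, we have $x_1<p^{i+1}e^*$. Also
$$x_1\ge p^ie^*+y_0=q(sb+Ne)/p>\max(\beta/p,\ p^{i-1}e^*).$$
Hence the right-hand side of \eqref{goal} equals $\varphi(x_1)$.

{\it Step 3.} By Lemma \ref{lin}, $\cF_1$ differs from $z_i^{-1}(\sigma\phi-\phi)$ by an element with $\ord\ge(p-1)p^ie^*-\beta\ge-\beta/p$. So by Proposition \ref{crit},
$$x_0:=\max(\gamma,\beta/p)=\max\big(p^ie^*-\ord(\sigma\phi-\phi),\ \beta/p\big).$$
We have $-\ord(\sigma\phi-\phi)\le\max(y,py)$, with equality if $y\ne0$. Thus $x_0\le x_1$. If $y\ge y_0$, then either $\gamma=x_1$, or else $y=0$ and $x_0<x_1=p^ie^*$.

It remains to consider the elements $\tau_l$ in \eqref{vrho}. If $p^le^*>x_0$, then Proposition \ref{crit} gives, modulo elements with $\ord>0$,
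$$f^{-1}C(up^l)f\equiv\rho(\tau_l)^{-u}.$$
For $l>i$ the left-hand side is $\equiv1$, by Proposition \ref{weights}. So $\rho(\tau_l)=1$. For $l=i$ and $x_0<p^ie^*$ we get $\phi\equiv P(\rho(\tau_i)^{-1}-1)$. In that case $\rho(\tau_i)=1$ if and only if $y<0$. For $l<i$ we have $e^*+le<\varphi(x_1)$.

If $e^*+ie>\varphi(x_1)$, then $y<0$ and $x_0<p^ie^*$, so $\rho(\tau_i)=1$. By \eqref{vrho} we conclude that $v(\rho)\le\varphi(x_1)$ always, with equality when $y\ge y_0$.

If $y\ge y_0$, this is \eqref{goal}. If $y<y_0$, then $sb+\ord\Omega_\rho\ge\dd$, and the theorem asserts only that $\df\rho\ge\dd$. That is, \eqref{goal} is needed in this case only as the inequality $v(\rho)\le\varphi(x_1)$, which has been proved.
\end{proof}

\begin{Cor}\label{reduce}
Let $\bar\rho$ be the image of $\rho$ in the $\F_p$-algebra $\Lambda/\{x\mid p^{M-1}x=0\}$, regarded as a representation of length $s$ over $\F_p$. If $\df\bar\rho<\dd$, then $v(\rho)=v(\bar\rho)+(M-1)e$.
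\end{Cor}

\begin{proof}
Multiplication by $p^{M-1}$ identifies $\Omega_{\bar\rho}$ with $\Omega_\rho$.
\end{proof}

\section{Ramification estimates}\label{S3}

In this section $A$, $f$ and $c^{(0)}$ are reduced modulo $p$, and \emph{weight} means $w=w_1$. We use $b=e^*$ only when $m\ge1$, so $b$ is an integer. For $x$ of degree $j$, let $x[\nu]\in\bar\cA_j\otimes\bar k$ be the coefficient of $t^{\nu-jb}$ in $x$. This makes sense if $x$ is defined over $\cK$, or if $w(x)\ge\nu$.

\subsection{The terms of $\Omega$}\label{terms}
Put $B=c^{(0)}/z$ and $\tB=\sigma(c^{(0)})/z=z^{p-1}\sigma B$. By \eqref{coc}, $\Delta$ acts on $c^{(0)}$ through $\omega$, and it acts on $z$ in the same way. So $B$ and $\tB$ are defined over $\cK$. Their weights are $\ge0$, and Lemma \ref{lin} gives
\begin{equation}\label{E}
\partial A\equiv\tB A-AB\quad\text{modulo weight}\ge pe .
\end{equation}
Put $r_b=pe-(p-1)b$, so that $r_a=r$ and $r_{e^*}=0$. Since $\ord z^{p-1}=pe$, each non-zero coordinate of $\tB_j$ and the corresponding coordinate of $B_j$ satisfy
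\begin{equation}\label{cong}
w(\tB_j)\equiv jb\bmod p,\qquad w(B_j)=(j-1)e+\frac{w(\tB_j)-jr_b}p .
\end{equation}
In particular, $w(\tB_j)\ge\langle jb\rangle$, and $w(B_j)>0$ for $j\ge2$. Since $w(\sigma f)\ge0$, we also have $w(f-1)\ge b(1-1/p)$.

Write $\nabla(x)=zx\tB+\nabla'(x)$, where
$$\nabla'(x)=\frac1{p-1}\sum_{u^{p-1}=1}u^{-1}(h^u-1)(x)\,\sigma C(u).$$
Both summands preserve $\bar\cA\otimes\sigma\cK'$. On this ring $\nabla'$ raises the weight by at least $pe^*=e^*+pe$.

Fix a basis of $V$. By a \emph{monomial} we mean a word multiplied by a scalar. Expanding $\Omega$, we write it as a sum of monomials, which we call its \emph{terms}. Each term is assembled from a monomial of $(\sigma f)^{-1}$, from $N$ \emph{inner factors}, and from a monomial of $\sigma f$. The words are concatenated and the weights add up. An inner factor is either a monomial of $\tB$ or an \emph{error factor}. An error factor comes from $\nabla'$; it contributes a word, possibly empty, and weight $\ge pe$. The terms without error factors add up to $\Theta^N$, where
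$$\Theta=(\sigma f)^{-1}\tB\,\sigma f .$$

We say that an element \emph{survives} if its image in $p^{M-1}\Lambda\otimes\cK_{sep}$ is not zero. The \emph{defect} of a monomial of degree $j$ and weight $w$ is $w+(s-j)b$. By Theorem \ref{formula}, if $\Omega$ is a sum of monomials and all surviving ones have defect $\ge x$, where $x\le\dd$, then $\df\rho\ge x$.

\subsection{The case $b=e^*$}
Here $m\ge1$. So $r=p-1$, $e\ge2$ and $\dd\ge pN$. Also $\mu(s,N)=pN-s$, so the number $v^-(s,M)$ corresponds to the defect $pN$. Put $Y=A_1[1]\in V^{(e^*-1)}\otimes\bar k$. Let $Z=X_*^N$ if $s=N$, and $Z=(\ad X_*)^{s-1}Y$ if $s>N$.

\begin{Prop}\label{plus}
{\rm a)} We have $v(\rho)\le v^+(s,M)$, with equality if $Z$ survives. If $s>N$ and $Z$ does not survive, then $v(\rho)\le v^+(s,M)-1/(pN)$.

{\rm b)} Suppose that $X_*$ has a lift to $\cA_1$ whose image $x\in I$ satisfies $p^mx\in I^2$. Then $v(\rho)\le\max\big(v^-(s,M),v^+(s-\ell,M)\big)$.
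\end{Prop}

\begin{proof}
All exponents in $A-1$ are prime to $p$, so $w(A-1)\ge1$. For $j\ge2$ we have $w(B_j)\ge2$. Then \eqref{E} gives $w(\tB_j)>0$, hence $w(\tB_j)\ge p$ by \eqref{cong}. Together with \eqref{deg1} this gives
$$\tB=-z^{-1}X_*+(\text{weight}\ge p).$$
We regard $-z^{-1}X_*$ as a separate inner factor. All other inner factors have weight $\ge p$.

a) We have $\Omega\equiv-z^{-N}(Af)^{-1}X_*^NAf$ modulo weight $\ge p$. By \eqref{E}, $B_1[0]=\tB_1[0]$, and $A_j[1]=[\tB_1[0],A_{j-1}[1]]$ for $j\ge2$. Moreover, $w(f-1)\ge2$ and $\ad(X_*^N)=(\ad X_*)^N$. So there are $\alpha_j\in\bar k^*$ such that
$$\Omega\equiv-z^{-N}X_*^N+\sum_{N<j\le s}\alpha_j\,t^{1-je^*}(\ad X_*)^{j-1}Y$$
modulo weight $\ge2$. Monomials of degree $<s$ have defect $\ge e^*>2$. Now apply Theorem \ref{formula}.

b) A word of degree $j$ that contains $X_*$ at least $i$ times is mapped into $I^{j+\min(i,\ell)}$, because $M-1\ge m\ell$. So a surviving term of degree $j>s-\ell$ has $i\le s-j$ inner factors $-z^{-1}X_*$. Its defect is at least $(N-i)p+ie^*\ge pN$. If $\ell\ge s$ we are done, since $\Omega_0=0$.

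If $\ell<s$, the terms of degree $\le s-\ell$ make up $\Omega_{\rho'}$, where $\rho'$ is $\hat\rho$ taken modulo words of length $>s-\ell$. Apply Theorem \ref{formula} to $\rho$ and $\rho'$, regarding both as having length $s$. This gives $\df\rho\ge\min(pN,\df\rho')$. Finally, $v(\rho')\le v^+(s-\ell,M)$ by a).
\end{proof}

\subsection{The case $b=a$: upper bounds}
Since $w(\tB_1)\ge r$, the degree one part of \eqref{E} gives
\begin{equation}\label{B1}
B_1[\nu]=(a-\nu)A_1[\nu]\qquad(0\le\nu<r).
\end{equation}

\begin{Lem}\label{zero}
Suppose that $V^{(a)}=\F_pX_0\ne0$. Then $A_j[0]$ and $\tB_j[0]$ are multiples of $X_0^j$. There is $\alpha\in\bar k^*$ such that $A_j[0]=(\alpha X_0)^j/j!$ for $j<p$. Moreover, $\tB_1[r]\in\bar k^*X_0$ and, if $s\ge p$, $\tB_p[0]\in\bar k^*X_0^p$.
\end{Lem}

\begin{proof}
We have $A_1[0]=\alpha X_0$ with $\alpha\ne0$. The assertion on $\tB_1[r]$ follows from \eqref{B1} and $\tB_1=z^{p-1}\sigma B_1$. The weight zero part of \eqref{E} reads
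$$-jaA_j[0]=\tB_j[0]+\sum_{0<l<j}\tB_l[0]A_{j-l}[0]-a\alpha A_{j-1}[0]X_0 .$$
Here $\tB_j[0]=0$ if $p\nmid j$, and $A_j[0]=0$ if $p\mid j$. The remaining assertions follow by induction on $j$.
\end{proof}

\begin{Prop}\label{minus}
{\rm a)} We have $\df\rho\ge\mu(s,N)$. Every term with an error factor has weight $\ge\mu(s,N)+1$.

{\rm b)} If $\dim V^{(a)}=1$ and $s$ is special, then $\df\rho\ge\mu(s-1,N)+1$.
\end{Prop}

\begin{proof}
Both bounds are at most $Nr+1\le\dd$, so Subsection \ref{terms} applies.

a) A term with $l$ error factors has weight $\ge\mu(s,N-l)+lpe$. For $N'<s$ we have $\mu(s,N'+1)\le\mu(s,N')+2r$. Indeed, given an optimal tuple, we can either append an entry $1$ or replace an entry $\ge2$ by two entries $1$. Since $2r<pe$, both assertions follow.

b) Include a generator $X_0$ of $V^{(a)}$ in the basis. Let $yX_0$ and $y'X_0^p$ be the monomials of $\tB$ with these two words. Call them \emph{good}, and call all other inner factors \emph{bad}. The good monomials commute, $N$ is a power of $p$, and $s<pN$. So the terms without bad factors add up to
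$$y^N(X_0+\sigma U)^N,\qquad\text{where }\ U=f^{-1}X_0f-X_0 .$$
By Lemma \ref{zero}, $\sigma U-U=(Af)^{-1}[X_0,A]f$ has weight $\ge a+1$. The element $U$ lives in degrees $j\ge2$, where $a+1-ja\le0$. Hence $w(\sigma U)\ge a+1$. So our sum equals $(yX_0)^N$ modulo weight $\ge Nr+1$. The monomial $(yX_0)^N$ has weight $Nr$ and degree $N<s$. Thus all these monomials have defect $\ge Nr+1\ge\mu(s-1,N)+1$.

Now consider a term with a bad factor. Suppose first that $(s-N+1)r<p$, so that $\mu(s,N)=Nr$. Terms with error factors are covered by a). In any other term, each inner factor has degree $j\le s-N+1$ and weight $\ge jr$, and a bad one has weight $>r$. So the term has weight $\ge Nr+1$.

Suppose next that $r=1$. Then $\mu(s,N')\ge N'-\lfloor\frac{s-N'}{p-1}\rfloor$, and $\mu(s-1,N)=N-i_0$, where $i_0=\lfloor\frac{s-N-1}{p-1}\rfloor$. A term with $l\ge1$ error factors has weight at least
$$N-l-(i_0+l)+lp\ge N-i_0+1 .$$
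In a term without error factors, let $i$ be the number of inner factors of weight $0$. Their degrees are divisible by $p$, so $i\le i_0+1$. The term has weight $\ge N-i$, which suffices if $i<i_0$.

If $i\ge i_0$, then $s-N-i(p-1)\le p-1$. So the factors of weight $0$ have degree $p$ and are good, and the others have degree $\le p$. A bad factor of degree $1$ has weight $\ge p+1$. A bad factor of degree between $2$ and $p$ has weight $\ge2$, and it forces $i=i_0$. In both cases the term has weight $\ge N-i_0+1$.
\end{proof}

\subsection{The case $b=a$: sharpness}

\begin{Prop}\label{sharp}
Suppose that $s>N$ is not special and that $\Lambda=\cA$. Suppose also that $V$ has a basis $X_0,\dots,X_{r-1}$ such that $V^{(a-\nu)}$ is spanned by $X_0,\dots,X_\nu$ for $0\le\nu<r$. Then $v(\rho)=v^-(s,M)$.
\end{Prop}

\begin{proof}
Let $\mu=\mu(s,N)$, so that $\mu<\dd$. By Theorem \ref{formula} and Proposition \ref{minus}a), it suffices to show that $\Xi=(\Theta^N)_s[\mu]$ is not zero.

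For $1\le j\le p$, put $\mu_j=\mu(j,1)$. This sequence is non-increasing, with $\mu_1=r$ and $\mu_p=0$. Call $j$ \emph{middle} if $0<\mu_j<r$, that is, if $p/r<j<p$. Call a middle index $i$ a \emph{record} if $\mu_i<\mu_{i-1}$. For a record $i\le s$, put $Z_i=\tB_i[\mu_i]$.

{\it Step 1. The elements $X_0$ and $Z_i$ generate a free subalgebra of the tensor algebra of $V\otimes\bar k$.}

Let $i$ be a record and $\nu=\mu_i=\langle ia\rangle$. Take the part of \eqref{E} of degree $i$ and weight $\nu$. The left-hand side vanishes, since $p\mid\nu-ia$. We have $w(\tB_l)>\nu$ for $l<i$. For $2\le l\le i$, \eqref{cong} gives
$$w(B_l)\ge(l-1)e-\lfloor lr/p\rfloor\ge(l-1)(e-1)\ge r-1\ge\nu .$$
Equality throughout forces $l=2$, $e=r$, $2r>p$ and $\nu=r-1$. As $\nu\le\langle2a\rangle=2r-p$, this happens only if $i=2$ and $e=r=p-1$. Therefore
$$Z_i-B_i[\nu]=\sum_{\nu'\le\nu}A_{i-1}[\nu-\nu']\,B_1[\nu'],$$
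where $B_i[\nu]=0$ outside that exceptional case.

By \eqref{B1} and Subsection \ref{setup}, $B_1[\nu']$ is a combination of $X_0,\dots,X_{\nu'}$ in which $X_{\nu'}$ occurs. Also $A_{i-1}[0]\ne0$. Order the letters by their indices. Then the largest last letter of a word on the right is $X_\nu$. The same holds for $Z_i$. Indeed, in the exceptional case $X_\nu$ is the largest of all letters, and $Z_2$ and $B_2[\nu]$ involve the same words by \eqref{cong}.

Order the words of each length lexicographically from the right. The leading words of $X_0$ and of the $Z_i$ end in pairwise different letters. So different products of these elements have different leading words, which proves the claim.

{\it Step 2. A formula for $\Xi$.}

Let $j\le p$. Then $w(\Theta_j)\ge\mu_j$. Let $i\le j$ be the unique positive index with $\langle ia\rangle=\mu_j$. Since $\sigma f=Af$ and $w(f-1)>0$, Lemma \ref{zero} gives
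$$\xi_j:=\Theta_j[\mu_j]=\frac{(-\alpha\ad X_0)^{j-i}}{(j-i)!}\,\tB_i[\mu_j].$$
So $\xi_1\in\bar k^*X_0$, $\xi_p\in\bar k^*X_0^p$, and $\xi_j=0$ for $1<j<p/r$. For middle $j$ we have $\xi_j\in\bar k^*(\ad X_0)^{j-i}Z_i$. The same lemma shows that $w(\Theta_j)>0$ for $p<j<2p$.

The number $\mu$ is the minimum of $\sum\mu_{j_l}$ over the tuples in $\{1,\dots,p\}^N$ with sum $\le s$. We claim that a product $\Theta_{j_1}\cdots\Theta_{j_N}$ of degree $s$ with some $j_l>p$ has weight $>\mu$. To see this, lower all entries $>p$ to $p$. If one of them was $<2p$, its factor had positive weight and we are done. Otherwise at least $p$ units of degree have been freed. As $s<pN$, some entry is $<p$, and raising it to $p$ strictly decreases $\sum\mu_{j_l}$. This proves the claim. Thus
$$\Xi=\sum\xi_{j_1}\cdots\xi_{j_N},$$
where the sum is over the tuples in $\{1,\dots,p\}^N$ with $\sum j_l=s$ and $\sum\mu_{j_l}=\mu$.

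{\it Step 3. There is no complete cancellation.}

Take an optimal tuple with sum $\le s$, and replace all entries $<p/r$ by $1$. Since $s$ is not special, $r\ge2$ and not all entries are $1$. Since $s<pN$, not all entries are $p$. Let $0<j',j''<p$ satisfy $\langle j'a\rangle=1$ and $\langle j''a\rangle=r-1$. These indices are middle, $j'+j''=p+1$, and $\mu_{j'}+\mu_{j''}\le r$. Replace pairs of entries $(1,p)$ by $(j',j'')$ as long as this is possible. The tuple stays optimal and now has a middle entry. Increase that entry until the sum is $s$; by optimality it stays middle.

We have found a tuple in $\Xi$ with $l\ge1$ middle entries, all of whose other entries equal the same $\epsilon\in\{1,p\}$. Let $i_1,\dots,i_l$ be the records attached to its middle entries. In the free algebra of Step 1, consider the part of $\Xi$ spanned by the words
$$X_0^{n_0}Z_{i_1}X_0^{n_1}\cdots Z_{i_l}X_0^{n_l},$$
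and identify such a word with the commutative monomial $u_0^{n_0}\cdots u_l^{n_l}$. In any tuple that contributes to this part, the number of entries $1$ is determined by $\mu$. So all its non-middle entries equal $\epsilon$. Hence this part equals
$$\Big(\sum_{n_0+\dots+n_l=N-l}u_0^{\epsilon n_0}\cdots u_l^{\epsilon n_l}\Big)\cdot\sum_{(j_1,\dots,j_l)}\alpha_{j_1\dots j_l}\prod_{\lambda=1}^l(u_{\lambda-1}-u_\lambda)^{j_\lambda-i_\lambda}.$$
The second sum is over the $j_\lambda$ with $\mu_{j_\lambda}=\mu_{i_\lambda}$ and $\sum j_\lambda=s-\epsilon(N-l)$. It is not empty, and all $\alpha_{j_1\dots j_l}$ are non-zero. Both factors are non-zero polynomials, so $\Xi\ne0$.
\end{proof}

\section{Applications to the fields $K\langle s,M\rangle$ and $K[s,M]$}\label{S4}

For a free pro-$p$ quotient $\Pi$ of $G$, let $\rho_\Pi$ be the representation of $\Gamma$ in the quotient of $(\Z/p^M)[[\Pi]]$ by the $(s+1)$-th power of the augmentation ideal. By the Magnus isomorphism we can take $\Lambda=\cA$, with $V$ dual to $H^1(\Pi,\F_p)$. The representation $\bar\rho_\Pi$ of Corollary \ref{reduce} is its reduction modulo $p$.

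\subsection{Metabelian examples}

\begin{Lem}\label{meta}
Let $\chi_1,\chi_2\in H^1(\Pi,\F_p)$ be linearly independent. Suppose that $\chi_1$ has break $b$, and that the least break in $\chi_2+\F_p\chi_1$ is $b'\le b$.

{\rm a)} If $s=N$, then $\df\bar\rho_\Pi\le Nr_b$. If $s>N$, then $\df\bar\rho_\Pi\le Nr_b+b-b'$.

{\rm b)} Let $b=a$, $r=1$ and $s>N$. If $b'=a$, then $\df\bar\rho_\Pi\le\mu(s,N)$. If $b'\ge a-2$, then $\df\bar\rho_\Pi\le\mu(s-1,N)+1$.
\end{Lem}

\begin{proof}
Lift $\chi_1$ to $\hat\chi:\Pi\to\Z_p$. Let $L/K$ be the corresponding $\Z_p$-extension, $\mathcal L$ its field of norms, and $\eta$ the generator with $\hat\chi(\eta)=1$. The lower ramification number of $\eta^N$ is
$$i_n=b+e(p+\dots+p^n)=Nb+r_b\,\frac{N-1}{p-1}.$$
For $i_n\le x\le i_{n+1}=i_n+pNe$ we have
\begin{equation}\label{phiL}
\varphi_{L/K}(x)=(n+1)e+\frac1{pN}\Big(x-r_b\,\frac{pN-1}{p-1}\Big).
\end{equation}

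Let $\Pi$ act on $\F_p[[T]]$ through $(1+T)^{\hat\chi}$. Then $\eta^N$ acts non-trivially modulo $T^{N+1}$. So $v(\bar\rho_\Pi)\ge b+ne$, which settles the case $s=N$.

Let $s>N$. Since $\Pi$ is free, $\chi_2$ lifts to a cocycle $\sum_{j\ge1}y_jT^{j-1}$. Modulo $T^s$ it defines a representation of $\Pi$ of length $s$. By class field theory, the restrictions of the $y_j$ to $\Gamma_L$ are characters of $\mathcal L^*$. They satisfy
$$y_{j+1}(\eta(x)/x)=y_j(x),\qquad y_{j+N}(\eta^N(x)/x)=y_j(x).$$
Let $c_j$ be the break of $y_j$. Then $y_1\ne0$ and $c_1\ge b'$. The relations above give $c_{j+1}\ge c_j+b$ and $c_{j+N}\ge c_j+i_n$. Also $v(\bar\rho_\Pi)\ge\varphi_{L/K}(c_s)$. Now \eqref{phiL} with $x=b'+(s-N-1)b+i_n$ gives a).

In b), the integers $c_j-j(a-1)$ increase strictly with $j$. For $j\ge2$ they are prime to $p$, because positive Artin--Schreier breaks are prime to $p$. The first of them is $\ge1$ if $b'=a$, and it is $\ge-1$ if $b'\ge a-2$. The $j$-th positive integer prime to $p$ is $j+\lfloor\frac{j-1}{p-1}\rfloor$. So in the two cases we get, respectively,
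$$c_s\ge sa+\Big\lfloor\frac{s-1}{p-1}\Big\rfloor,\qquad c_s\ge sa-1+\Big\lfloor\frac{s-2}{p-1}\Big\rfloor .$$
Both bounds lie in $[i_n,i_{n+1}]$. Now apply \eqref{phiL}, and use that $\mu(s',N)=N-\lfloor\frac{s'-N}{p-1}\rfloor$ for $N\le s'<pN$.
\end{proof}

\subsection{The polylogarithm example}
The following construction is the usual one for the \'etale polylogarithm at $\pi$.

\begin{Lem}\label{poly}
Let $m\ge1$ and $\ell<s$. If $v^+(s-\ell,M)>v^-(s,M)$, then $v(s,M)\ge v^+(s-\ell,M)$. In particular, $v(s,M)\ge v^+(s,M)$ when $M\le m$.
\end{Lem}

\begin{proof}
Put $s'=s-\ell$. Let $\chi$ be the cyclotomic character and $\kappa$ the Kummer cocycle of a compatible system of roots $\pi_i=\pi^{1/p^i}$. Let $g\in\Gamma$ act on $\mathcal R=(\Z/p^M)[[T]]$ by
$$S(T)\mapsto\chi(g)(1+T)^{\kappa(g)}S\big((1+T)^{\chi(g)}-1\big).$$
For large $i$, $\mathcal R/T^{s'}$ is a quotient of the module induced from $\Z/p^M(1)$ over $K(\pi_i)$. By Shapiro's lemma, $1-\pi_i$ defines an extension $\mathcal H$ of $\Z/p^M$ by $\mathcal R/T^{s'}$. Modulo $(p,T)$ its class is the Kummer character $\chi_2$ of the norm $1-\pi$. This character has break $e^*-1$.

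Let $\rho$ be the representation on the free $\Z/p^M$-module $\mathcal H\oplus\mathcal R/T^{s'+1}$. On both summands the elements $g-1$ act by triangular matrices of size $s'+1$ whose diagonal entries are divisible by $p^m$. A product of $s'+\ell+1$ such matrices is divisible by $p^{m(\ell+1)}$, so it is zero. Thus $\rho$ has length $s$, and its reduction $\bar\rho$ has length $s'$.

Apply Proposition \ref{plus}a) to $\bar\rho$, with length $s'$. Modulo $p$ we have $\kappa(X_*)\ne0$, $\chi_2(X_*)=0$ and $\chi_2(Y)\ne0$. So $X_*^{s'}$ acts non-trivially on the second summand, and $(\ad X_*)^{s'-1}Y$ acts on the first as $X_*^{s'-1}Y\ne0$. Hence $v(\bar\rho)=v^+(s',1)$.

Now regard $\bar\rho$ as having length $s$. By hypothesis its defect is less than $pN\le\dd$. So Corollary \ref{reduce} gives $v(\rho)=v^+(s',M)$.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{main}
Let $K$ be any finite extension of $\Q_p$, and let $s,M\ge1$.

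{\rm a)} Suppose that $\zeta_1\notin K$. Then $v(s,M)=v^-(s,M)$, unless $k=\F_p$ and $s$ is special. In that case
$$v(s,M)=(M+n)e+\frac{sa-\mu(s-1,N)-1}{pN}.$$

{\rm b)} Suppose that $\zeta_1\in K$ and $K(\zeta_{m+1})/K$ is ramified. Then $v(s,M)=v^+(s,M)$, unless $k=\F_p$, $s>N$, $M>m$ and $v(K(\zeta_{m+1})/K)=1$. In that case $v(s,M)=v^+(s,M)-1/(pN)$.

{\rm c)} Suppose that $\zeta_1\in K$ and $K(\zeta_{m+1})/K$ is unramified. Then
$$v(s,M)=\max\big(v^-(s,M),\ v^+(s-\ell,M)\big).$$
\end{Thm}

\begin{proof}
For the upper bounds we take the universal $\rho$, so that $V=V_K$ and $I/I^2=G^{ab}/p^M$. If $m\ge1$, the class of $\zeta_m$ in $V$ has a lift to $\cA_1$ whose image $x\in I$ satisfies $p^mx\in I^2$.

a) Here $V_K^{(e^*)}=0$ and $\dim V_K^{(a)}=[k:\F_p]$. So the upper bound is Proposition \ref{minus}.

Suppose that $s>N$ is not special. Apply Lemma \ref{free} to the span of $r$ characters with breaks $a,a-1,\dots,a-r+1$. Then Proposition \ref{sharp} gives the lower bound.

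In the other cases use Lemma \ref{meta} with $\Pi=G$ and $b=a$. If $k\ne\F_p$, we can take $b'=a$. If $k=\F_p$, we can take $b'=a-1$ when $r>1$, and $b'=\max(a-2,0)$ when $r=1$. This gives the lower bound for $M=1$. The defect is at most $Nr+1$, so Corollary \ref{reduce} gives the bound for all $M$ unless $K=\Q_3$ and $s=2$. In that case the asserted value is $M=v(1,M)$.

b) The general upper bound is Proposition \ref{plus}a). In the exceptional case $V_K^{(e^*-1)}$ is spanned by $X_*$ and $\zeta_m$. So $Z$ is a multiple of $(\ad X_*)^{s-1}\zeta_m$. As $M>m$, it does not survive, and the same proposition gives the stronger bound.

For the lower bound, note that $\zeta_m\notin V_K^{(e^*)}$. So there is a character $\chi_1$ of break $e^*$ that kills $\zeta_m$. There is also a character $\chi_2$ of break $e^*-1$ that kills $\zeta_m$, unless $k=\F_p$ and $v(K(\zeta_{m+1})/K)=1$. For such $K$ take $\chi_2$ of break $e^*-2$; it kills $\zeta_m$. By adding an unramified character to $\chi_2$ we achieve $\chi_1\cup\chi_2=0$. Now apply Lemma \ref{free}, Lemma \ref{meta}a) and Corollary \ref{reduce}. This gives the lower bound for $M>m$. For $M\le m$ use Lemma \ref{poly}.

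c) Here $\zeta_m$ spans $V_K^{(e^*)}=\F_pX_*$. So the upper bound is Proposition \ref{plus}b). By Lemma \ref{poly}, it remains to prove that $v(s,M)\ge v^-(s,M)$.

Since $K(\zeta_{m+1})/K$ is unramified, $p(p-1)$ divides $e$, so $e^*\ge p^2$. Choose $u_0,\dots,u_{p-2}\in V_K$ such that $u_\nu$ has exact level $\nu+1$. The Hilbert symbol maps $V_K^{(e^*-\nu)}$ onto the dual of the span of $u_0,\dots,u_{\nu-1}$. So we can modify the $u_\nu$ one after another, without changing their levels, to make them pairwise orthogonal. Their Kummer characters have breaks $a,a-1,\dots,a-r+1$ and kill $\zeta_m$.

Let $\Pi$ be the quotient that Lemma \ref{free} attaches to the span of these characters. For $\rho_\Pi$ we may take $b=a$. If $s=N$, use Lemma \ref{meta}a) and Corollary \ref{reduce}. If $s>N$, then $s$ is not special because $r=p-1$, and Proposition \ref{sharp} applies.
\end{proof}

\begin{Cor}\label{final}
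For $1\le s<p$ and every $K$, the number $v(K[s,M]/K)$ is given by \eqref{A1} and \eqref{A2}.
\end{Cor}

\begin{proof}
By Lemma \ref{same} this number is $v(s,M)$, and $N=1$. We have $\mu(s,1)=\min_{j\le s}\langle ja\rangle$. The integer $s$ is special if and only if $s>1$ and $sr<p$, and then $\mu(s-1,1)=\mu(s,1)=r$. So Theorem \ref{main}a) gives \eqref{A2}, and Theorem \ref{main}b) gives \eqref{A1}.

In case c) with $M\le m$ we have $\ell=0$ and $K(\zeta_M)=K$. We obtain \eqref{A1} with $\varepsilon=0$, that is, formula \eqref{Ab}. In case c) with $M>m$, the extension $K(\zeta_M)/K$ is not totally ramified. Moreover,
$$v^+(s-\ell,M)\le eM+\frac{(s-1)e^*}p\le eM+\frac{se^*-p}p=v^-(s,M).$$
This gives \eqref{A2} with $\varepsilon'=0$.
\end{proof}

\end{document}
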